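\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{emf}[thm]{}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Hy{{\mathbb H}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cU{{\mathcal U}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\title[Completeness of finite order invariants for minimal shadows]
{Minimal shadows\\ and\\ completeness of finite order invariants\\
of knots and fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an oriented Seifert fibration over a closed oriented hyperbolic
orbifold, and a free homotopy class lying over a primitive filling geodesic.
Infinitely many knots in this class have a shadow with the least possible number
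of double points. We prove that Vassiliev invariants with values in $\Z/2$
classify these knots, and that two of them are concordant only if they are
isotopic.

For filling wave fronts on a closed hyperbolic surface, with the least number of
double points and any number of cusps, it follows that the finite order
invariants of Arnold's $J^+$-theory determine exactly the framed knot type of
the Legendrian lift.
\end{abstract}
\maketitle

The longer proofs are collected in Section~\ref{proofs}.

Knots are smooth and oriented. Paths are composed from left to right. Two knots
in a $3$-manifold $N$ are {\em concordant\/} if they cobound a smooth annulus in
$N\times[0,1]$.

A knot invariant with values in an Abelian group has {\em order at most $n$\/}
if, for each singular knot with $n+1$ transverse double points, the alternating
sum of its values on the $2^{n+1}$ resolutions is zero.

\section{Introduction}

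Tchernov~\cite{T1} constructed invariants of order one for knots in
$S^1$-fibrations and Seifert fibrations. With their help he extended invariants
of Arnold~\cite{Arnold} and Bennequin to wave fronts on surfaces and orbifolds.
Behind such constructions stands the question whether the finite order
invariants, taken together, determine the knot.

The question is open for $S^3$. Finite order invariants separate
braids~\cite{BN,Kohno}, including braids on closed surfaces~\cite{GP}.
Fiedler~\cite{Fiedler} conjectured that they classify his global knots in
thickened surfaces. On the other hand, Eisermann showed that they do not separate
knots in the Whitehead manifold~\cite{E2}, and that the rational ones do not
separate knots in $S^2\times S^1$~\cite{E1}. For framed knots in most
$S^1$-fibrations the universal invariant of order one is known~\cite{T3}.

We answer the question for the knots in a Seifert fibration that have the least
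crossing number in a filling homotopy class.

\begin{main}
Let $N$ be an oriented Seifert fibration over a closed oriented hyperbolic
orbifold, and let $\cC$ be a filling free homotopy class in $N$
(see~\ref{filling}). Suppose that the projections of two knots $K,K'\in\cC$ have
the least number of double points possible in $\cC$. Then the following are
equivalent:
\begin{enumerate}
\item $K$ and $K'$ have the same finite order invariants with values in $\Z/2$;
\item $K$ and $K'$ are concordant;
\item $K$ and $K'$ are isotopic.
\end{enumerate}
\end{main}

Nothing is assumed about the gleams of the two shadows~\cite{Turaev}, and the
two projections may be different curves. Each class contains infinitely many such
knots. Those lying over the closed geodesic itself are known to be
hyperbolic~\cite{FH,CR}. The minimal curves in a homotopy class on a surface are
related by triple point moves~\cite{HS}, but such a move need not lift to an
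isotopy. This is the reason why we use invariants of all orders.

The theorem falls short of the general question. It compares minimal knots with
each other, and not with all knots of the class. It also gives no bound on the
order that is needed.

The invariants are of Milnor's type~\cite{Milnor}. The knot lifts to infinitely
many lines in $\Hy\times S^1$, where $\Hy$ is the hyperbolic plane. We keep
finitely many of them and record which homomorphisms to a finite $2$-group,
given near infinity, extend over their complement. Concordance invariance comes
from the theorem of Stallings~\cite{Stallings}, as it does for string
links~\cite{HL}. The proof that the order is finite adapts an idea of
Bar-Natan~\cite{BN} and Lin~\cite{Lin}. Other extensions of linking numbers and
Milnor invariants to knots in $3$-manifolds are due to Miller~\cite{Miller},
Schneiderman~\cite{Sch}, and Stees~\cite{Stees}.

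The proof of completeness has two main steps. First, the invariants have an
indeterminacy at each end of each line. For minimal shadows we show that it can be
pushed through all double points, and so disappears. Second, the invariants only
identify the complements of finite sets of lines. We show that these
identifications stabilize as the set grows. In the limit they give an isomorphism
of the knot groups, and Waldhausen's theorem finishes the proof.

\section{Minimal shadows}
\subsection{Preliminary constructions}

\begin{emf}
Let $\Gamma$ be a discrete cocompact group of orientation preserving isometries
of $\Hy$. Let $\pi:N\to F$ be a Seifert fibration with oriented total space and
base orbifold $F=\Hy/\Gamma$. The class $f\in\pi_1(N)$ of a regular fiber is
central and has infinite order, and $\pi_1(N)/\langle f\rangle=\Gamma$.

The covering $\hat N$ of $N$ with fundamental group $\langle f\rangle$ is an
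oriented circle bundle over $\Hy$, and its deck group is $\Gamma$. We fix a
trivialization $\hat N=\Hy\times S^1$, where $S^1=\R/\Z$. The universal covering
is then $\tilde N=\Hy\times\R$. We call the last coordinate the {\em height}.
\end{emf}

\begin{defin}\label{filling}
Let $\kappa\in\pi_1(N)$, and let $\gamma$ be its image in $\Gamma$. The free
homotopy class of $\kappa$ is {\em filling\/} if $\gamma$ is hyperbolic, $\gamma$
generates the stabilizer of its axis in $\Gamma$, and the translates of this axis
cut $\Hy$ into bounded pieces.
\end{defin}

If $F$ is a surface, this says that $\gamma$ is not a proper power and that its
closed geodesic cuts $F$ into disks. From now on we fix such a $\kappa$ and write
$\cC$ for the set of knots in its class.

\begin{emf}\label{labels}
The translates of the axis are oriented geodesics indexed by
$I=\Gamma/\langle\gamma\rangle$. They form a locally finite family, and no two of
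them have a common end. We call $i,j\in I$ {\em linked\/} if their axes cross.

Let $K\in\cC$. Its preimage $\hat K\subset\hat N$ consists of properly embedded
lines $\ell_i$, $i\in I$. The projection $L_i\subset\Hy$ of $\ell_i$ stays at a
bounded distance from the axis $i$.

Lifting a homotopy from a fixed loop representing $\kappa$ to $K$, we label the
components of the preimage of $K$ in $\tilde N$ by the set
$\pi_1(N)/\langle\kappa\rangle$. The centralizer of $\kappa$ is generated by
$\kappa$ and $f$. Hence two such labelings differ by one deck transformation
$f^r$, applied to all lines at once. For each $i\in I$ we fix a label over $i$,
independent of $K$, and denote the line with this label by $\tilde\ell_i$.
\end{emf}

\subsection{Basic definitions and properties}

A knot is {\em generic\/} if it misses the exceptional fibers and its projection
is an immersion whose only multiple points are transverse double points.

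\begin{defin}
A generic knot $K\in\cC$ is {\em taut\/} if each $L_i$ is embedded and any two of
the curves $L_i$ have at most one common point.
\end{defin}

\begin{emf}\label{minimal}
The group $\Gamma$ acts freely on unordered linked pairs. Indeed, an element
preserving such a pair is a rotation about the crossing point of the two axes. Its
square preserves each axis and so is trivial. Then the element itself preserves
each axis and is trivial too. Let $c(\gamma)$ be the number of orbits of linked
pairs.

If $i$ and $j$ are linked, then $L_i$ meets $L_j$. Otherwise $L_i$ and $L_j$ cross
an even number of times. Thus the projection of a generic knot in $\cC$ has at
least $c(\gamma)$ double points, with equality exactly when the knot is taut. A
small generic perturbation of the closed geodesic is the projection of a taut
knot. So the knots in the Main Theorem are precisely the taut ones.
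\end{emf}

\begin{defin}
An {\em arrangement\/} in a surface $D$ is a locally finite family of properly
embedded arcs, rays, or lines, with only transverse double points, any two of
which have at most one common point. A {\em lift\/} of it is a family of disjoint
curves in $D\times S^1$, one projecting homeomorphically onto each member.
\end{defin}

For finite arrangements the next lemma is the familiar passage to a wiring
diagram~\cite{Goodman}. We also need it for infinite ones.

\begin{lem}\label{sweep}
Consider an arrangement of rays in a closed half-plane, all starting on its
boundary $c$. Suppose that each ray crosses at most $M$ others. Then $c$ can be
moved past all double points, to a curve crossing each ray once, in finitely many
stages. Each stage pushes the curve across a family of disjoint empty triangles.

For any lift, this motion gives an isotopy of the punctured annulus over $c$ in
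the complement of the lift. If the arrangement is finite, the inclusion of this
annulus into the complement is a homotopy equivalence.
\end{lem}

\begin{lem}\label{disk}
Let $Y$ be the complement in $D\times S^1$ of a lift of a finite arrangement of
arcs in a closed disk $D$. Then $\pi_1(Y)$ is free, and the fundamental group of
the punctured boundary torus maps onto it.
\end{lem}

These lemmas are proved in Subsections~\ref{pfsweep} and~\ref{pfdisk}.

\section{Invariants of knots in Seifert fibrations}
\subsection{Invariants of order one}

\begin{defin}\label{lk}
Let $K\in\cC$ be generic, $i\ne j$, and $r\in\Z$. Define $\lk_{i,j,r}(K)\in\Z/2$
as the number of crossings of $L_i$ with $L_j$ at which $\tilde\ell_i$ is higher
than $f^r\tilde\ell_j$.
\end{defin}

\begin{emf}\label{lkprop}
The number of crossings is finite, since the two axes have no common end.
By~\ref{labels}, the result does not depend on the labeling. It is the mod $2$
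intersection number of $\tilde\ell_i$ with the surface swept out by moving
$f^r\tilde\ell_j$ upward. For the lifts of a concordance the corresponding
intersection is a compact $1$-manifold. Hence $\lk_{i,j,r}$ is a concordance
invariant.

Changing the resolution of a double point of a singular knot changes
$\lk_{i,j,r}$ by the number of lifts of that point which lie on both lines. This
number is independent of the other resolutions. So $\lk_{i,j,r}$ has order at
most one.
\end{emf}

\begin{emf}\label{nij}
Let $K$ be taut and let $i,j$ be linked. Denote by $n_{ij}$ the integer part of
the height of $\tilde\ell_i$ minus the height of $\tilde\ell_j$ over
$L_i\cap L_j$. Then $\lk_{i,j,r}(K)=1$ exactly for $r\le n_{ij}$. So the linking
numbers determine all $n_{ij}$.

Pushing one branch of $K$ through the other along the fiber over a double point
changes $n_{ij}$ by $\pm1$ on one orbit of pairs. In this way each taut knot gives
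a family of pairwise non-isotopic taut knots indexed by $\Z^{c(\gamma)}$.
\end{emf}

\subsection{Main construction}

\begin{emf}\label{sectors}
Let $S\subset I$ be a finite set with $s\ge1$ elements. Fix $2s$ geodesic rays
issuing from one point of $\Hy$ whose ends alternate with the $2s$ ends of the axes
in $S$. For an end $e$ of an axis $i\in S$, let $W_e(R)$ be the set of points at
distance at least $R$ from the vertex in the closed sector containing $e$. One
side of this sector ends to the left of the oriented axis $i$, and the other ends
to the right.

Let $K\in\cC$ be any knot. Put
\[
X_S=\hat N\setminus\bigcup_{i\in S}\ell_i,\qquad G_S=\pi_1(X_S).
\]
For large $R$ the set $W_e(R)$ meets no $L_j$ with $j\in S\setminus\{i\}$, and its
two radial sides miss $L_i$. The far parts of the $2s$ rays, taken at height $0$,
will serve as base points of $X_S$. Each carries a loop, the oriented fiber.

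A {\em marking\/} of the end $e$ is a path $x_e$ in
$(W_e(R)\times S^1)\setminus\ell_i$ from the left base point to the right one,
which is homotopic in $\hat N$, with fixed ends, to a path of height $0$. The
fibers and the markings define a map $\Theta\to X_S$, where $\Theta$ is the graph
formed by a cycle of length $2s$ with a loop at each vertex.
\end{emf}

\begin{defin}
Let $P$ be a finite $2$-group. A {\em coloring\/} assigns an element of $P$ to each
of the $4s$ oriented edges of $\Theta$. Denote by $Z_{S,P}(K)$ the set of colorings
that come from homomorphisms to $P$ of the fundamental groupoid of $X_S$ with the
$2s$ base points.
\end{defin}

\begin{emf}\label{U}
At each end $e$ a coloring gives a triple $(a,x,b)$, formed by the colors of the
left fiber, the marking, and the right fiber. Let $\cU$ be the set of all maps of
$P^3$ of the form
\begin{equation}\label{eqU}
(a,x,b)\longmapsto\bigl(a,\ w(a,xbx^{-1})\,x,\ b\bigr),
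\end{equation}
where $w$ is a word in two letters whose exponents add up to zero.

The set $\cU$ is closed under composition. Each map~\eqref{eqU} is injective.
Indeed, let $(a,x,b)$ and $(a,x',b)$ have the same image. If $x$ and $x'$ agree
modulo a term of the lower central series of $P$, then $xbx^{-1}$ and
$x'bx'^{-1}$ agree modulo the next term, and hence so do $x$ and $x'$. Thus $\cU$
is a finite group. It fixes every triple $(a,1,a)$.

The group $\cU^{2s}$ acts on colorings, one factor at each end. This action
commutes with {\em gauge transformations}. By this we mean the changes
$(a,x,b)\mapsto(gag^{-1},gxh^{-1},hbh^{-1})$ given by a choice of an element of
$P$ at each base point.
\end{emf}

\begin{thm}\label{invariance}
Let $K\in\cC$. If $R$ is large enough, the $\cU^{2s}$-orbit $[Z_{S,P}(K)]$ of the
set $Z_{S,P}(K)$ does not depend on the markings. This orbit is a concordance
invariant. Each function of it with values in $\Z/2$ is a finite order invariant
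of knots in $\cC$.
\end{thm}

The proof occupies Subsection~\ref{pfinvariance}.

\subsection{The invariants classify taut knots}

\begin{thm}\label{complete}
Let $K,K'\in\cC$ be taut. Suppose that they have the same numbers $\lk_{i,j,r}$,
and that $[Z_{S,P}(K)]=[Z_{S,P}(K')]$ for all $S$ and $P$. Then $K$ and $K'$ are
isotopic.
\end{thm}

The proof occupies Subsection~\ref{pfcomplete}.

\begin{emf}
The Main Theorem follows. Its knots are taut by~\ref{minimal}. By~\ref{lkprop} and
Theorem~\ref{invariance}, each of the conditions (1) and (2) implies the
hypotheses of Theorem~\ref{complete}, and hence implies (3). Clearly (3) implies
(1) and~(2).
\end{emf}

\section{Wave fronts on surfaces}
\subsection{Definitions}

Let $F$ be a closed oriented surface of genus at least two, and let $N=ST^*F$. An
oriented cooriented wave front lifts to a Legendrian curve in $N$, which is framed
by the contact planes. Double points of the lift correspond to dangerous
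self-tangencies of the front. The {\em finite order $J^+$-type invariants\/} of
fronts are the finite order invariants of their Legendrian lifts, with values in
arbitrary Abelian groups.

\begin{defin}
A generic front is {\em taut\/} if its lift lies in a filling class and the front
has exactly $c(\gamma)$ double points. The number of cusps is arbitrary.
\end{defin}

\subsection{What the invariants of a taut front determine}

\begin{thm}\label{fronts}
Suppose that the lifts of two taut fronts are homotopic as Legendrian curves. Then
the fronts have the same finite order $J^+$-type invariants if and only if their
lifts are isotopic as framed knots.
\end{thm}

This is deduced in Subsection~\ref{pffronts}. The ``if'' part is Tchernov's
extension~\cite{T2} of a theorem of Fuchs and Tabachnikov~\cite{FT}. The new part
is the converse.

\section{Proofs}\label{proofs}

\subsection{Proof of Lemma~\ref{sweep}.}\label{pfsweep}
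Orient the rays away from $c$. Each has a left and a right side. Write $a\prec b$
if $a$ is to the left of $b$ near infinity. Since two rays cross at most once, we
have the following.
\begin{itemize}
\item[$(*)$] If $a\prec b$ and a point of $b$ lies on $a$ or to the left of $a$,
then all earlier points of $b$ lie strictly to the left of $a$.
\end{itemize}
A {\em backward path\/} is a path that runs along the rays against their
orientation and may change rays at double points.

Fix a ray $j$, and let $\Lambda$ be the union of the closed left sides of all rays
$a\preceq j$. By $(*)$, a backward path starting in $\Lambda$ stays in $\Lambda$.
A ray $b\succ j$ that meets $\Lambda$ crosses some $a\preceq j$. Either $b$ crosses
$j$, or this crossing point lies to the right of $j$, in which case $a$ crosses
$j$. Together with the mirror argument, this shows that a backward path starting
on $j$ uses at most $1+2(M+M^2)$ rays.

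No backward path is closed. Otherwise let $a$ be the least ray along which it
runs. By $(*)$ the path stays in the closed left side of $a$. But at some moment it
arrives at $a$ along a ray $b\succ a$, and so it comes from the right side of $a$.

Hence the number of double points on a backward path is bounded. Call a double
point {\em lowest\/} if it is the first one on both of its rays. It spans a triangle
with $c$. No other ray meets this triangle, since such a ray would have to cross one
of the two sides. Different lowest points give disjoint triangles. Push $c$ across
all of them. The largest number of double points on a backward path drops by one,
so finitely many stages suffice.

Over the moving curve we have an annulus with moving punctures. They never collide,
because the curves of the lift are disjoint. This gives the isotopy. For a finite
arrangement, the part of the complement beyond the last annulus is a product.
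\qed

\subsection{Proof of Lemma~\ref{disk}.}\label{pfdisk}
Cut $\partial D$ at a point, so that each arc has a first and a second end. Suppose
that the second end of one arc is immediately followed by the first end of another.
Then these two arcs are disjoint. Attach a collar to $D$ in which the two ends cross
each other at different heights. We again obtain a lift of an arrangement, and the
pair formed by $Y$ and the punctured boundary torus is unchanged up to
homeomorphism.

After finitely many such steps all first ends precede all second ends. By
Lemma~\ref{sweep}, the inclusion of the punctured annulus over an interval
containing exactly the first ends is then a homotopy equivalence.
\qed

\subsection{Proof of Theorem~\ref{invariance}.}\label{pfinvariance}
We use Stallings' theorem~\cite{Stallings}: a homomorphism of groups that is
bijective on $H_1$ and surjective on $H_2$ induces isomorphisms of the quotients by
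all terms of the lower central series.

\smallskip\noindent{\em Step 1. Nilpotent quotients.}
The exact sequence of the pair $(\hat N,X_S)$ shows that $H_2(X_S)=0$, and that a
fiber and the $s$ meridians form a basis of $H_1(X_S)$. At an end of $\ell_i$ let
$a$ and $b$ denote the two fibers and $x$ the marking. Up to sign, the loop
$axb^{-1}x^{-1}$ is homologous to the meridian of $\ell_i$.

Choose one fiber and, for each line, one such loop. Join them to one vertex of
$\Theta$. This defines a homomorphism $E\to G_S$ from a free group $E$ of rank
$s+1$. By Stallings' theorem it is an isomorphism on all nilpotent quotients.

Let $A_k$ be the algebra of polynomials over $\Z/2$ in non-commuting variables
$t_0,\dots,t_s$, modulo monomials of degree greater than $k$. The Magnus
homomorphism $E\to A_k^\times$ sends the generators to $1+t_0,\dots,1+t_s$. Its
image is nilpotent, so it extends uniquely to a homomorphism $\rho$ of $G_S$ with the
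same image. The augmentation ideal of $(\Z/2)[P]$ is nilpotent. So we can fix $k$,
depending only on $P$, such that each homomorphism $G_S\to P$ factors through
$\rho$. Then $Z_{S,P}(K)$ is determined by the values of $\rho$ on the $2s+1$ free
generators of $\pi_1(\Theta)$.

\smallskip\noindent{\em Step 2. Change of markings.}
Let $Q$ be the quotient of $G_S$ by the intersection of the kernels of all
homomorphisms to $P$. It is a finite $2$-group. Fix an end $e$ of $\ell_i$ and put
$Y(R)=(W_e(R)\times S^1)\setminus\ell_i$. The images of $\pi_1(Y(R))$ in $Q$
decrease as $R$ grows. Hence they equal one subgroup $H$ for all $R\ge R_0$.

The group $H_1(Y(R))$ is generated by a fiber and by the meridians of the pieces of
$\ell_i$ over $W_e(R)$. If $R$ is much larger than $R_0$, all these pieces belong to
one half-line of $\ell_i$ lying over the interior of $W_e(R_0)$. Their meridians
then have the same class in $H_1(Y(R_0))$, namely $\pm([a]-[b])$. So for any marking
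$x$ in $Y(R_0)$ the elements $a$ and $xbx^{-1}$ generate the abelianization of $H$.
Since $H$ is nilpotent, they generate $H$.

If $x'$ is another marking in $Y(R_0)$, we conclude that
$x'x^{-1}=w(a,xbx^{-1})$ in $Q$ for some word $w$. Let $q$ be the exponent of $P$.
Then $a^q=1$ in $Q$, and the map $G_S\to\pi_1(\hat N)=\Z\to\Z/q$ factors through
$Q$. The loop $x'x^{-1}$ is contractible in $\hat N$, so the exponent sum of $w$ is
divisible by $q$. Multiplying $w$ by a power of $a^q$, we make this sum zero. Thus
the change of marking acts on $Z_{S,P}(K)$ by an element of $\cU$.

\smallskip\noindent{\em Step 3. Concordance.}
A concordance lifts to strips in $\hat N\times[0,1]$, which project to bounded
neighborhoods of the axes. Remove the strips indexed by $S$. The complement has
$H_2=0$, and the inclusions of its top and bottom are isomorphisms on $H_1$. So
homomorphisms to $P$ extend uniquely from either of them. Step~2 applies without
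change to the sets $W_e(R)\times S^1\times[0,1]$, with a half-strip in place of the
half-line. It shows that the markings at the top and at the bottom give the same
orbit. In particular, the orbit is an isotopy invariant.

\smallskip\noindent{\em Step 4. The order is finite.}
Take a singular knot in the given class with $n\ge1$ double points. Resolve them
inside small disjoint balls, obtaining knots $K_\varepsilon$,
$\varepsilon\in(\Z/2)^n$. Let $X_0$ be obtained from $\hat N$ by removing the lines
indexed by $S$ and all lifts of the balls that these lines meet. It does not depend
on $\varepsilon$. Choose markings in $X_0$ that are far enough for all
$K_\varepsilon$. Step~1 gives homomorphisms
$\rho_\varepsilon:\pi_1(X_0)\to A_k^\times$. Let $\rho^d(g)$ be the part of degree
$d$ of $\rho_\varepsilon(g)$, regarded as a function of $\varepsilon$.

We claim that, for $d\ge1$, this function is a polynomial of degree at most $d-1$.
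We argue by induction on $d$. In the identity
\[
\rho^d(gh)=\rho^d(g)+\rho^d(h)+\sum_{0<r<d}\rho^r(g)\,\rho^{d-r}(h)
\]
the last sum has degree at most $d-2$ in $\varepsilon$; for $d=1$ it is zero. This
has two consequences. First, $\rho^d(ymy^{-1})-\rho^d(m)$ has degree at most $d-2$
for all $y$ and $m$. Second, if $\Delta$ is any $d$-fold finite difference in
$\varepsilon$, then $\delta(g)=\Delta\rho^d(g)$ is additive in $g$.

The group $H_1(X_0)$ is generated by a fiber and by the meridians of the arcs
between consecutive balls. Suppose a line passes through a lift of the $p$-th ball,
and let $m,m'$ be its meridians before and after. The Wirtinger relation reads
$m'=m$ for one value of $\varepsilon_p$, and $m'=ymy^{-1}$ for the other, with a fixed
$y\in\pi_1(X_0)$. So $\rho^d(m')-\rho^d(m)$ is the product of $\varepsilon_p$ or
$1-\varepsilon_p$ with a polynomial of degree at most $d-2$. Hence
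$\delta(m')=\delta(m)$.

It follows that $\delta$ factors through $H_1(X_S)$. It vanishes on the generators
of $E$, where $\rho_\varepsilon$ does not depend on $\varepsilon$. Thus $\delta=0$,
and the claim is proved.

By Step~1, $[Z_{S,P}(K_\varepsilon)]$ is a fixed function of $\nu=(2s+1)\dim A_k$
elements of $\Z/2$, each of degree less than $k$ in $\varepsilon$. Every function
$(\Z/2)^\nu\to\Z/2$ is a polynomial of degree at most $\nu$. So every
$\Z/2$-valued function of $[Z_{S,P}(K_\varepsilon)]$ has degree at most $\nu k$ in
$\varepsilon$. Its sum over all $\varepsilon$ vanishes when $n>\nu k$. The bound
depends only on $s$ and $P$.
\qed

\subsection{Proof of Theorem~\ref{complete}.}\label{pfcomplete}
Objects associated with $K'$ are marked by a prime. We fix the labelings
of~\ref{labels} for both knots. By~\ref{nij}, $n_{ij}=n'_{ij}$ for all linked $i,j$.
For $T\subset S$, the maps induced by $X_S\subset X_T$ are called {\em erasing\/}
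maps.

\smallskip\noindent{\em Step 1. The indeterminacy disappears.}
The lines $L_i$, $i\in S$, cut $\Hy$ into simply connected regions, and their double
points cut them into edges. We use each region, at height $0$, as a base point.

For an edge $\sigma$ of $L_i$ consider the following path in $\tilde N$. It starts at
height $0$ just to the left of a point of $\sigma$, moves vertically until it is just
below $\tilde\ell_i$, passes to the right side, and returns vertically to height $0$.
Let $x_\sigma$ be its projection to $X_S$. The homotopy class of $x_\sigma$ does not
depend on the point of $\sigma$. If $a$ and $b$ are the fibers over the left and right
regions, then $ax_\sigma b^{-1}x_\sigma^{-1}$ is a meridian of $\ell_i$ or its inverse.

For unbounded edges these paths can be moved arbitrarily far, and we take them as
markings. Fix $P$ and write $Z_S$ for $Z_{S,P}$. With these markings we have three
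facts.

(a) If $T\subset S$, then $Z_T(K)$ is identified with the set of colorings in
$Z_S(K)$ whose triples at the ends of the lines in $S\setminus T$ have the form
$(a,1,a)$. Indeed, erasing a line kills its meridian.

(b) The set $Z_{\{i\}}(K)$ consists of all colorings with equal triples at the two
ends. If $i$ and $j$ are linked, then $Z_{\{i,j\}}(K)=Z_{\{i,j\}}(K')$. Indeed, since
$n_{ij}=n'_{ij}$, there is a homeomorphism of $\tilde N$ that takes
$\tilde\ell_i,\tilde\ell_j$ to $\tilde\ell'_i,\tilde\ell'_j$, preserves the fibration
and all orientations, and commutes with $f$. It matches the fibers and the markings.

(c) Homomorphisms from the fundamental groupoid of $X_S$ to $P$ correspond to
assignments of elements of $P$ to all regions and edges such that, at each double
point $L_i\cap L_j$, the eight adjacent elements form a coloring in $Z_{\{i,j\}}(K)$.
The set $Z_S(K)$ consists of the gauge transforms of their restrictions to $\Theta$.
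To see this, apply van Kampen's theorem to the parts of $X_S$ over the open stars of
the regions, edges, and double points. These are homotopy equivalent to a circle, a
once punctured annulus, and $X_{\{i,j\}}$. The groupoid of the annulus is free on
$a,x_\sigma,b$. By Lemma~\ref{disk}, that of $X_{\{i,j\}}$ is generated by its four
fibers and four markings.

By hypothesis $Z_S(K')=uZ_S(K)$ for some $u\in\cU^{2s}$. By (a) and~\ref{U}, also
$Z_T(K')=uZ_T(K)$ for every non-empty $T\subset S$. For $T=\{i\}$, fact (b) shows that
$u$ has the same component $u_i$ at both ends of the line $i$. For a linked pair
$T=\{i,j\}$, it shows that $(u_i,u_j)$ preserves $Z_{\{i,j\}}(K)$.

Now take an assignment as in (c), and apply $u_i$ to the triple at {\em every\/} edge
of $L_i$, for each $i\in S$. The elements assigned to regions do not change, and the
condition at each double point is preserved. Hence $uZ_S(K)=Z_S(K)$, that is,
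\begin{equation}\label{equalZ}
Z_{S,P}(K)=Z_{S,P}(K')\qquad\text{for all $S$ and $P$.}
\end{equation}

\smallskip\noindent{\em Step 2. Isomorphisms for finite sets of lines.}
By Lemma~\ref{disk}, the groups $G_S$ and $G'_S$ are free quotients of
$\pi_1(\Theta)$. Free groups are residually finite $2$-groups. So~\eqref{equalZ}
implies that the two quotients have the same kernel. We restate this in a form that
is independent of the choices.

Take a close parallel of $K$ whose projection runs to the left of $\pi(K)$. It lifts
to lines $\lambda_i$ parallel to $\ell_i$. The projection $c_i$ of $\lambda_i$ misses
$L_i$. It crosses $L_j$ and $c_j$ once if $j$ is linked with $i$, and misses them for
all other $j\ne i$. Do the same for $K'$.

Choose a large disk $D\subset\Hy$ that contains all crossings of the lines $L_i,c_i$,
$i\in S$, and meets each of them in an arc. Choose $D'$ in the same way. A
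{\em matching\/} is a homeomorphism
\[
\Phi:(\Hy\setminus\Int D)\times S^1\to(\Hy\setminus\Int D')\times S^1
\]
with the following properties. It takes fibers to fibers and preserves the
orientations of the base and of the fibers. It takes each end of $\ell_i$ and
$\lambda_i$, $i\in S$, to the same end of $\ell'_i$ and $\lambda'_i$. Finally, it lifts
to a map of subsets of $\tilde N$ that preserves the labels of these lines and of their
parallels.

Matchings exist, because the ends have the same cyclic order for $K$ and $K'$, and each
fiber outside $D$ meets at most one of the curves. Any two matchings are isotopic near
infinity through matchings. Up to homotopy and a vertical shift of base points, a
matching takes the fibers and markings of $K$ to those of $K'$. Therefore there is a
unique isomorphism $\psi_S$ of the fundamental groupoids of $X_S$ and $X'_S$, with
base points near infinity, which agrees with $\Phi$ on paths near infinity.

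Let $\cG_S$ be the fundamental groupoid of $X_S$ whose objects are the contractible
sets $\lambda_i$, $i\in S$. Representing $\lambda_i$ by a point near its forward end,
we regard $\psi_S$ as an isomorphism $\cG_S\to\cG'_S$. It does not depend on the
matching. Since paths near infinity generate the groupoid, we obtain the following.
\begin{enumerate}
\item[(i)] The maps $\psi_S$ commute with erasing.
\item[(ii)] $\psi_{gS}\circ g=g\circ\psi_S$ for $g\in\Gamma$.
\item[(iii)] $\psi_S(m_i)=m'_i$, where $m_i$ is the meridian of $\ell_i$ based on
$\lambda_i$.
\item[(iv)] If a lift of $\alpha$ to $\tilde N$ joins the parallels with two given
labels, then so does a lift of $\psi_S(\alpha)$.
\end{enumerate}

The backward ends of the $\lambda_i$ define the same isomorphism. To check this, view
$\lambda_i$ as a path between its two ends. Both $\psi_S(\lambda_i)$ and $\lambda'_i$
conjugate the meridian at one end to the meridian at the other. The group $G'_S$ is
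free, and the meridian is primitive in homology, so it generates its own centralizer.
Thus the two paths differ by a power of the meridian. The exponent is not changed by
erasing all other lines. For $S=\{i\}$ it is zero, since then we may take for $\Phi$ the
restriction of a homeomorphism of $\hat N$ carrying $\ell_i,\lambda_i$ to
$\ell'_i,\lambda'_i$.

\smallskip\noindent{\em Step 3. Finite sets of lines detect all loops.}
Put $X=\hat N\setminus\hat K$. Let $\cG$ be its fundamental groupoid with the objects
$\lambda_i$, $i\in I$. We show that a loop in $X$ which is contractible in every $X_S$
is contractible in $X$.

Let the loop lie over a compact disk $B$, and let $S$ consist of all $i$ such that
$L_i$ meets $B$. For $j\notin S$ let $\Hy_j$ be the open half-plane bounded by $L_j$
and containing $B$. For a finite set $T\subset I\setminus S$ put
$\Omega_T=\bigcap_{j\in T}\Hy_j$.

We claim that $\Omega_T$ is an open disk, and that the inclusion of the part of $X_S$
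over $\Omega_T$ into $X_S$ is an isomorphism on $\pi_1$. Indeed, a new line $L_j$ meets
$\Omega_T$ in at most one interval, because it crosses each earlier line at most once.
In the half-plane that this interval cuts off, the lines from $S$ are rays starting on
$L_j$, because they all meet $B$. So the claim follows from Lemma~\ref{sweep} by
induction.

Since the class is filling, a geodesic ray toward any point at infinity crosses
infinitely many axes. These cut off arbitrarily small neighborhoods of that point. By
compactness of the circle at infinity, we can choose $T$ such that $\Omega_T$ is
bounded. Add to $T$ the finitely many lines outside $S$ that still meet $\Omega_T$. Then
the part of $X_S$ over $\Omega_T$ lies in $X$, and the loop is contractible there.

The same covering of the circle at infinity shows that the arrangement of all $L_i$,
and that of all $c_i$, have bounded regions.

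\smallskip\noindent{\em Step 4. Vertical annuli are preserved.}
Fix $i\in I$, and let $J$ be the set of indices linked with $i$. Put
\[
A=(c_i\times S^1)\cap X,\qquad A_S=(c_i\times S^1)\cap X_S .
\]
The annulus $A$ contains $\lambda_i$ and has one puncture for each $j\in J$. In this
step and the next we assume $i\in S$ and base all loops on $\lambda_i$. By
Lemma~\ref{sweep}, $\pi_1(A_S)\to G_{S\cap J}$ is an isomorphism. So we may regard
$\pi_1(A_S)$ as a subgroup of $G_S$. We show that
\begin{equation}\label{annuli}
\psi_S\bigl(\pi_1(A_S)\bigr)=\pi_1(A'_S).
\end{equation}

Let $\Hy^+$ and $\Hy^-$ be the closed half-planes to the right and to the left of
$c_i$. Let $G^\pm$ be the fundamental group of the part of $X_S$ over $\Hy^\pm$, and let
$S^\pm$ be the set of lines from $S$ that meet $\Hy^\pm$. Apply Lemma~\ref{sweep} to the
lines from $S^\pm$ in the opposite half-plane. It shows that the composition
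$G^\pm\to G_S\to G_{S^\pm}$ is an isomorphism. Thus $G^\pm$ is a retract of $G_S$, and
so is closed in the pro-$2$ topology of this free group.

Each line from $S^\pm$ has an end over $\Hy^\pm$. Hence the loops near infinity over
$\Hy^\pm$ generate $H_1(G^\pm)$, and therefore generate every nilpotent quotient of
$G^\pm$. So $G^\pm$ is the pro-$2$ closure of the subgroup formed by these loops. Since
$\psi_S$ agrees with a matching on them, $\psi_S(G^\pm)=G'^{\pm}$.

It remains to see that $G^+\cap G^-=\pi_1(A_S)$. By Lemma~\ref{sweep}, the groups $G^-$
and $\pi_1(A_S)$ have the same image in $G_{S^+}$. The map to $G_{S^+}$ is injective on
$G^+$, which contains $\pi_1(A_S)$. This proves the equality, and with
it~\eqref{annuli}.

\smallskip\noindent{\em Step 5. Stabilization.}
Call a morphism $\alpha$ of $\cG$ {\em stable\/} if there is a morphism $\alpha'$ of
$\cG'$ such that $\psi_S(\alpha)=\alpha'$ in $\cG'_S$ for all sufficiently large $S$. We
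prove that all loops in $A$ are stable. By~\eqref{annuli} and (i), it suffices to
consider sets $S\subset J\cup\{i\}$.

The lines from $J$ form an arrangement of rays in $\Hy^-$, and each of them crosses a
bounded number of the others. Indeed, a geodesic that meets two crossing geodesics
passes within a bounded distance of their common point, the bound depending only on
the angle. Moreover, $J$ has finitely many orbits under the stabilizer of $i$.

Use Lemma~\ref{sweep} to move $c_i$ past all double points of these rays, and do the
same for $K'$. The lines from $J$ cross the two resulting curves in the same order,
namely the order of their ends. So there is a homeomorphism between the annuli over
these curves which preserves fibers and orientations and matches the punctures with
their labels. Composing it with the two isotopies, we obtain a homeomorphism
\[
\varphi:A\to A'.
\]
It preserves the two ends of the annulus and the indices of the punctures, and it does
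not depend on $S$. Fix $p\in\lambda_i$, $p'\in\lambda'_i$, and a path $\tau$ in $A'$ from
$p'$ to $\varphi(p)$. These define an isomorphism
$\varphi_*:\pi_1(A,p)\to\pi_1(A',p')$.

Now fix $S$, containing at least one element of $J$. In $X_S$ the two moved annuli can
be pushed further, out to infinity. There the chosen homeomorphism and a matching are
isotopic as maps of punctured annuli, since both preserve fibers and labels. Take a
point $z\in\lambda_i$ near the forward end. During all these deformations its track stays
over the region containing the forward end of $c_i$, and then over the corresponding
region for $K'$. These regions are simply connected. Therefore
\begin{equation}\label{conj}
\psi_S(\alpha)=g_S\,\varphi_*(\alpha)\,g_S^{-1}\qquad\text{for }\alpha\in\pi_1(A,p),
\end{equation}
where the loop $g_S$ in $A'_S$ is as follows. It runs from $p'$ forward along
$\lambda'_i$, passes to $\varphi(z)$ beyond all punctures from $S$, and returns along
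$\varphi(\lambda_i)$ and $\tau^{-1}$. In particular, $g_S$ lies over a half-line
$[t_-,+\infty)$ of $c'_i$ that does not depend on $S$.

By the end of Step~2, the same argument applies to the backward end. It
gives~\eqref{conj} with a loop lying over a fixed half-line $(-\infty,t_+]$. We may assume
that $p'$ lies over the interior of $[t_-,t_+]$. The free group $\pi_1(A'_S)$ has
trivial center, so the two loops represent the same element $g_S$.

The subgroups carried by the two half-lines are generated by subsets of one free basis of
$\pi_1(A'_S)$. Their intersection is the subgroup carried by $[t_-,t_+]$, so $g_S$ belongs
to it. Once $S$ contains the finitely many punctures over $[t_-,t_+]$, this subgroup does
not depend on $S$. By (i) and the uniqueness of $g_S$, neither does $g_S$. Hence
\eqref{conj} shows that all loops in $A$ are stable.

Next let $j\in J$, and let $\alpha$ be a path in $A$ from $\lambda_i$ to the point
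$\lambda_j\cap A$. The loop $\alpha m_j\alpha^{-1}$ can be taken in $A$, where it goes
around the puncture $j$. By~\eqref{conj}, for large $S$ its image is
$\beta m'_j\beta^{-1}$, with $\beta$ a fixed path in $A'$. By (iii),
$\beta^{-1}\psi_S(\alpha)$ commutes with $m'_j$. Hence $\psi_S(\alpha)=\beta(m'_j)^r$, and
$r$ is independent of $S$ by (i). So $\alpha$ is stable too.

\smallskip\noindent{\em Step 6. End of the proof.}
The loops and paths of Step~5, for all $i$, generate $\cG$. Indeed, the annuli
$c_i\times S^1$ cut $\hat N$ into solid tori lying over polygons. By Lemma~\ref{disk}, any
path in $X$ with ends on the parallels is homotopic into the union of the annuli. Where it
passes from the $i$-th annulus to the $j$-th, we make it do so at the point where
$\lambda_j$ meets their common fiber.

Thus all morphisms of $\cG$ are stable. By Step~3 the stable image is unique. We obtain a
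homomorphism $\Psi:\cG\to\cG'$. Exchanging $K$ and $K'$ gives its inverse. By (ii), $\Psi$
commutes with $\Gamma$.

The space $X$ is a regular covering of $N\setminus K$ with group $\Gamma$. Let $o\in I$ be
the axis of $\gamma$. Then $\pi_1(N\setminus K)$ is the group of pairs $(g,\alpha)$, where
$g\in\Gamma$ and $\alpha$ is a morphism from $\lambda_o$ to $\lambda_{go}$, with the product
$(g,\alpha)(h,\beta)=(gh,\alpha\cdot g\beta)$. So $\Psi$ induces an isomorphism
\[
\theta:\pi_1(N\setminus K)\to\pi_1(N\setminus K').
\]
It preserves the meridian $(1,m_o)$ and the longitude $(\gamma,1)$. By (iv) it commutes with
the projections to $\pi_1(N)$.

The two knot exteriors are irreducible, because $N$ is irreducible and the knots are not
contractible. Their boundaries are incompressible, because $\kappa$ and the meridian have
infinite order. By Waldhausen~\cite[Corollary~6.5]{W}, an isomorphism between the groups of
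such manifolds that respects the peripheral subgroups is induced by a homeomorphism. This
homeomorphism preserves the meridian slope, which is the only slope contractible in $N$. So
it extends to a homeomorphism $h:(N,K)\to(N,K')$ inducing an inner automorphism of
$\pi_1(N)$. By~\ref{filling}, $\gamma$ is not conjugate to $\gamma^{-1}$, so $h$ respects the
orientations of the knots.

Since $N$ is aspherical, $h$ is homotopic to the identity. Homotopic homeomorphisms of a
closed orientable Seifert manifold with hyperbolic base are isotopic. This is due to
Waldhausen~\cite[Theorem~7.1]{W} in the Haken case, and to Scott~\cite{Scott} and Boileau and
Otal~\cite{BO} in the remaining cases. Hence $K$ is isotopic to $K'$.
\qed

\subsection{Proof of Theorem~\ref{fronts}.}\label{pffronts}
By~\cite{T2}, each finite order invariant on a component of the space of Legendrian curves in
$ST^*F$ is the restriction of an invariant of framed knots. This gives the ``if'' part.

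Conversely, suppose that the invariants of the two fronts agree. Then their lifts have the
same finite order invariants as framed knots. By~\cite[Theorem~5.2.3]{T1}, the lift of a
generic front is isotopic to a generic knot whose projection is obtained by rounding the
cusps. For a taut front this knot is taut by~\ref{minimal}. So the Main Theorem shows that the
two lifts are isotopic as unframed knots.

It remains to compare the framings. The covering of $N$ with fundamental group
$\langle\kappa\rangle$ is an open solid torus; embed it in $\R^3$. A framed knot in $\cC$ has
closed lifts representing $\kappa$ in this covering. They differ by powers of $f$, which is
isotopic to the identity along the fibers. So their self-linking number in $\R^3$ is an
invariant of the framed knot. It has order at most one, for the same reason as
in~\ref{lkprop}, and it changes by one under a twist of the framing. It takes equal values on
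our two lifts. Hence the isotopy matches their framings.
\qed

\end{document}
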